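# Efficiency limits and optimal poling of RGB QPM structures with independent electrooptic control of the intensities

Claude

*Autonomous unpublished manuscript*

**Abstract:** The intensities of several colors generated in one poled crystal can be controlled by the Pockels effect, at a cost in conversion efficiency. We determine the least possible cost for one color, at every field strength and over all poling patterns. The optimum is an explicit graded duty cycle, which is strictly better than a uniform asymmetric grating or two gratings separated by a phase shifter. For red, green, and blue (RGB) light, devices with one section per color cannot exceed a normalized efficiency of 1/9 in each color. We give a crosstalk-free structure with three electrodes that approaches 0.166, and reaches 0.125 in 50 mm of LiNbO₃ at 5 kV/mm with narrow-band pumps. No structure exceeds 0.2755, and this value is generically approached at high field. For N colors we find the optimal efficiency, up to a constant factor, at all fields.

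**PACS numbers:** 42.65.Ky, 42.70.Mp, 42.79.Hp, 78.20.Jq

**Key words:** quasi-phase matching, PPLN, LiNbO₃, RGB lasers, electrooptic effect, duty cycle

---

A laser display needs three primary colors whose intensities can be set separately. Vilaplana and Manjón [1] proposed to obtain them by quasi-phase matching (QPM) in three consecutive sections of one crystal, each with its own electrode. A symmetric grating has no net Pockels effect, so they made the duty cycle asymmetric and accepted a loss of efficiency. With a 25% duty cycle, each color has 1/18 of the efficiency of an ideal grating filling the crystal. They estimated control fields of 90–130 kV/mm in LiNbO₃ (LN), above its coercive field of 21 kV/mm, and judged this material unsuitable.

Two single-color modulators have been demonstrated in LN. Chang et al. [2] placed an unpoled phase shifter between two gratings, and Chen et al. [3] used a uniform asymmetric grating. For electrooptic wavelength tuning, the compromise between gain and tuning rate has been optimized with a genetic algorithm [4]. Gratings shared by several processes are also known [5], and Fan recently found the optimal one for cascaded conversion without electrical control [6]. To our knowledge, the highest efficiency compatible with electrooptic extinction has not been determined, even for one color.

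In this work we solve the one-color problem exactly, which also gives the optimum of the three-section layout of Ref. [1]. We then exceed that optimum by letting the colors share a grating, and we establish how much sharing can gain. All results are analytical. They hold for collinear, monochromatic, undepleted pumps in the slowly varying approximation.

## 1. QPM design principles and bounds

Let x ∈ [0,1] be the position in units of the crystal length L, and let s(x) = ±1 be the domain orientation. A field E(x), with |E| ≤ E₀, is applied along the optic axis. It changes each extraordinary index by −n³r₃₃Es/2.

Color j is generated at wavelength λ₃ from pumps at λ₁ and λ₂, with mismatch Δk_j = π/l_{c,j}. Up to the sign convention for E, its amplitude is

$$A_j=\frac{\pi}{2}\int_0^1 s(x)\exp\left[i\Delta k_jLx+i\gamma_jL\int_0^xEs\,dx'\right]dx,\qquad 
\gamma_j=\pi r_{33}\left(\frac{n_3^3}{\lambda_3}-\frac{n_1^3}{\lambda_1}-\frac{n_2^3}{\lambda_2}\right).\tag{1}$$

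The normalized efficiency |A_j|² equals 1 for an ideal grating devoted to color j. We take γ_j > 0, as for normal dispersion. The half-wave product of field and length is V_j = π/γ_j.

We assume that the field and the Pockels phase vary slowly on the scale of the domains, and that the Δk_j are incommensurate. The phases θ_j = Δk_jLx can then be averaged independently [5,6]. Near any point, an arbitrary poling pattern is described by its mean orientation σ(θ₁,…,θ_N) ∈ [−1,1] at given phases. Values between −1 and 1 are produced by interleaving binary patterns. With ⟨·⟩ the average over uniform phases, put

$$m(x)=\langle\sigma\rangle,\qquad g_j(x)=\frac{\pi}{2}\langle\sigma e^{i\theta_j}\rangle .$$

Equation (1) becomes

$$A_j=\int_0^1g_j(x)e^{i\gamma_j\Phi(x)}dx,\qquad \Phi(x)=L\int_0^xE\,m\,dx'.\tag{2}$$

This is the model in which our results are proved.

For a given m, a Fourier coefficient is largest when the positive domains fill one interval of phase. Hence

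$$|g_j|\le\cos(\pi m/2).\tag{3}$$

Equality holds for a grating of duty cycle (1+m)/2 [7]. Translating that grating gives g_j any desired phase.

The colors also compete with one another. Averaging over a common shift of the θ_j and using ⟨|cos θ|⟩ = 2/π, we find for any complex c_j

$$\mathrm{Re}\sum_j\bar c_jg_j\le\frac{\pi}{2}\Big\langle\Big|\mathrm{Re}\sum_j\bar c_je^{i\theta_j}\Big|\Big\rangle=\Big\langle\Big|\sum_j\bar c_je^{i\theta_j}\Big|\Big\rangle .$$

The choices c_j = g_j and c_j = exp(i arg g_j) give, respectively,

$$\sum_j|g_j|^2\le1,\qquad \sum_j|g_j|\le W_N\equiv\Big\langle\Big|\sum_{j=1}^Ne^{i\theta_j}\Big|\Big\rangle .\tag{4}$$

Here W_N is the mean distance reached by a planar random walk of N unit steps, and W₃ = 1.5746 [8]. The second and fourth moments of this distance are N and 2N² − N, so Hölder's inequality gives √(N/2) ≤ W_N ≤ √N.

The *common grating* s = sign(Σ_j cos θ_j) has m = 0 and g_j = W_N/N. It attains the second bound in Eq. (4). Gratings of this form are known from static designs [5,6].

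## 2. Electrooptic design principles and bounds

We say that a crystal gives *independent control at level a* if every vector of moduli (|A₁|,…,|A_N|) ∈ [0,a]^N is produced by some field with |E| ≤ E₀. In particular, any subset of colors must be exactly extinguishable. Let a_N be the supremum of a over all poling patterns. Then a_N² is the best controllable efficiency per color.

**One color.** Put δ = 2γE₀L and κ = 2δ/π, and write a₁ = F(δ). Define

$$w_r(\varphi)=|1-re^{i\varphi}|,\qquad p(w,H)=\inf_{0<u\le\pi/2}\frac{H-w\cos u}{u}\quad(0\le w\le H).$$

Differentiation shows that the minimizer u(w,H) equals π/2 when w ≤ 2H/π. Otherwise it is the unique solution of

$$w\,(\cos u+u\sin u)=H,\tag{5}$$

with u = 0 understood at w = H. The function p is nonnegative, concave and homogeneous of degree one. Its derivatives are ∂p/∂H = 1/u and ∂p/∂w = −(cos u)/u.

For 0 < b < b₀ = min(π, δ/2), let

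$$\Psi_b(r,H)=H-\frac{2}{\kappa}\int_0^bp\big(w_r(\varphi),H\big)d\varphi,\qquad U(b)=\min_{0\le r\le1,\;H\ge w_r(b)}\Psi_b(r,H).\tag{6}$$

**Result 1.** *For every δ > 0,*

$$F(\delta)=\max_{0<b<b_0}U(b).\tag{7}$$

*The optimum needs only one uniform electrode. With the optimal b, r and H, let φ(x) run from −b to b according to φ′ = κu, where u = u(w_r(φ),H). If this takes a length T < 1, add a piece of length (1−T)/2 with u = 0 and constant φ at each end. The optimal grating is*

$$\text{duty cycle}=\frac12+\frac{u}{\pi},\qquad g=\cos u\;\frac{1-re^{-i\varphi}}{w_r(\varphi)}\,e^{i\varphi/2}.\tag{8}$$

*It is fully on at E = −E₀ and dark at E = E₀. No structure that uses only finitely many duty cycles is optimal.*

*Upper bound.* Take any crystal, with an on-field and a dark field. Put

$$\tilde g=ge^{i\gamma\Phi_{\rm on}},\qquad \varphi=\gamma(\Phi_{\rm off}-\Phi_{\rm on}),\qquad u=\pi|m|/2 .$$

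Then |g̃| ≤ cos u, |φ′| ≤ κu and ∫g̃e^{iφ}dx = 0. Add a constant to φ so that its range is [−b,b]. Necessarily b ≤ δ/2. For every r,

$$|A_{\rm on}|=\Big|\int_0^1\tilde g\,(1-re^{i\varphi})dx\Big|\le Q(r)\equiv\int_0^1w_r(\varphi)\cos u\,dx .\tag{9}$$

If b = 0, taking r = 1 gives A_on = 0. If 0 < b < b₀ and H ≥ w_r(b), the definition of p gives

$$w_r\cos u\le H-pu\le H-p|\varphi'|/\kappa .$$

We integrate this inequality, a step similar to the one used in Ref. [6] for a different functional. Since φ covers [−b,b],

$$Q(r)\le\Psi_b(r,H),\qquad\text{and hence}\qquad\min_{0\le r\le 1}Q(r)\le U(b).\tag{10}$$

Equation (10) holds for any pair (u,φ) with |φ′| ≤ κu and range [−b,b]. Together with Eq. (9), it gives |A_on| ≤ U(b).

For every b, Jensen's inequality and ∫u dx ≥ 2b/κ also give

$$|A_{\rm on}|\le\int_0^1\cos u\,dx\le\cos(2b/\kappa).\tag{11}$$

We show below that this excludes b ≥ b₀.

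*Construction.* Fix 0 < b < b₀. Since p ≤ 2H/π, we have Ψ_b ≥ H(1 − 2b/δ). A minimizer (r,H) therefore exists, and U(b) > 0.

The right derivative of Ψ_b in H is 1 − T, where T = (2/κ)∫₀^b dφ/u is the length needed to traverse [−b,b]. Minimality gives T ≤ 1, with equality if H > w_r(b). Thus the profile in Result 1 fits in the crystal. Using (w cos u)/u = H/u − p, we find for this profile

$$Q(r)=HT-\frac2\kappa\int_0^bp\,d\varphi+(1-T)w_r(b)=U(b).$$

Next, differentiate Ψ_b along the feasible path t ↦ (t, H + w_t(b) − w_r(b)). At t = r the derivative is

$$(1-T)\,\partial_rw_r(b)+\frac2\kappa\int_0^b\frac{\cos u}{u}\,\partial_rw_r\,d\varphi=Q'(r)=\int_0^1\cos u\,\frac{r-\cos\varphi}{w_r}\,dx,$$

where Q is differentiated with the profile held fixed. Differentiation under the integral is allowed. Indeed, u is bounded away from zero unless H = w_r(b). In that case T ≤ 1 forces r > 0, and then 1/u = O((b−φ)^{−1/2}) locally uniformly along the path.

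The minimizer cannot have r = 0. In that case u = 2b/κ would be constant, and Q′(0) = −cos u (sin b)/b < 0. Nor can it have r = 1, because then Q′(1) = Q(1)/2 > 0. Hence 0 < r < 1 and Q′(r) = 0.

Now take g̃ = cos u (1 − re^{−iφ})/w_r. The real part of ∫g̃e^{iφ}dx is −Q′(r) = 0, and its imaginary part vanishes by symmetry. Consequently

$$\int_0^1\tilde g\,dx=\int_0^1\tilde g(1-re^{i\varphi})dx=U(b).$$

With m = 2u/π, a uniform field gives γΦ = (φ+b)E/(2E₀). The grating of Eq. (8) therefore has |A| = U(b) at −E₀ and A = 0 at E₀. Intermediate fields give every intermediate modulus.

*Existence of the best b.* The function U is upper semicontinuous, being an infimum of continuous functions. It satisfies U(b) ≤ w₁(b) ≤ b. By Eq. (11) it also satisfies U(b) ≤ cos(2b/κ). It therefore suffices to find one b with U(b) > cos(2b₀/κ).

This is immediate for δ ≤ 2π, when the right-hand side is zero. For δ > 2π, we use

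$$w_r-(1-r\cos\varphi)=\frac{r^2\sin^2\varphi}{w_r+1-r\cos\varphi}\ge\frac{r^2\sin^2\varphi}{4}.\tag{12}$$

Take b = π − ε, constant u = 2b/κ and linear φ. The mean of cos φ is O(ε), so Eqs. (10) and (12) give U(b) ≥ cos(2b/κ) − O(ε²). This exceeds cos(2π/κ) for small ε, which proves Eq. (7).

Finally, any optimal crystal gives equality in the pointwise bound preceding Eq. (10). Its u must therefore equal u(w_r(φ),H) almost everywhere on |φ| < b. This function of φ is continuous. It is not identically π/2, since T ≤ 1 and b < δ/2. Since r > 0, it decreases strictly with |φ| wherever it is below π/2. Thus it takes a continuum of values. ∎

**Comparison with the known modulators.** A uniform asymmetric grating switched between its peak and its first null [1,3] has amplitude cos(π²/δ), and needs δ > 2π. Two equal gratings separated by an unpoled fraction f [2] give (1−f) sin(δf/2) for δf ≤ π. By Result 1, both are strictly suboptimal at every field. The two limits are as follows.

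| Structure | Amplitude, δ → 0 | Efficiency loss, δ → ∞ |
|---|---|---|
| Uniform asymmetry [1,3] | no null | 97.4/δ² |
| Unpoled phase shifter [2] | 0.125 δ | 2π/δ |
| Optimum, Eq. (7) | 0.1366 δ | 69.4/δ² |

To derive the low-field entry, define

$$K=\int_0^1\frac{dy}{u(y,1)}=\frac4{\pi^2}+\int_0^{\pi/2}\frac{\cos u\,du}{(\cos u+u\sin u)^2}\approx1.165 .$$

Homogeneity of p and integration by parts give ∫₀¹p(y,1)dy = K/2. Taking r = 1 and H = b, and using w₁(φ) ≤ |φ|, we obtain

$$U(b)\le b-Kb^2/\kappa\le\kappa/(4K).$$

Conversely, take b = κ/(2K) and φ′ = κu(|φ|,b). This profile has length 1, and ∫|φ| cos u dx = b/2. For small δ we have w_r ≥ |sin φ| ≥ |φ|(sin b)/b, so Eq. (10) yields

$$\frac{\sin b}{b}\,\frac{\delta}{2\pi K}\le F(\delta)\le\frac{\delta}{2\pi K}.\tag{13}$$

The upper bound holds for all δ. At low field the efficiency is 19% above that of the best device of Ref. [2].

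For the high-field entry we use Miura's inequality [9, Proposition 2.6]. Written for the tangent angle of a unit-length curve with coinciding ends, it states that

$$\int_0^1e^{i\varphi}dx=0\quad\Longrightarrow\quad\int_0^1\varphi'^2dx\ge\varpi^*=28.109\ldots$$

Equality holds for one loop of the figure-eight elastica. Its angle φ* is smooth and increasing, with range [−b,b] and b < π.

Choose u = φ*′/κ. Then ∫cos u cos φ* dx = O(κ⁻²), and Eqs. (10) and (12) give

$$F\ge1-\varpi^*/(2\kappa^2)-O(\kappa^{-4}).$$

For the reverse bound, consider the optimal profiles. They satisfy ∫(1 − cos u)dx ≤ 1 − F = O(κ⁻²), so φ′ = κu is bounded in L². Also ∫|1 − g̃|²dx ≤ 2(1−F), so ∫e^{iφ}dx → 0. Every subsequential weak limit of φ therefore obeys Miura's inequality.

For fixed u₀ > 0, the set where u > u₀ has measure O(κ⁻²) and contributes O(κ⁻¹) to ∫φ′dx. Discarding it does not change the limit. Lower semicontinuity then gives

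$$\liminf\kappa^2(1-F)\ge\varpi^*(1-\cos u_0)/u_0^2 .$$

Letting u₀ → 0, we conclude that 1 − F² ∼ π²ϖ*/(4δ²), as listed in the table.

**Three colors.** Suppose first that color j is generated only in its own section, of fractional length ℓ_j, as in Ref. [1]. Fields elsewhere change only its overall phase. With δ_j = 2γ_jE₀L, the exact optimum of this layout is

$$a_{\rm sections}=\max_{\ell_R+\ell_G+\ell_B=1}\;\min_j\;\ell_jF(\delta_j\ell_j)<\frac13 .\tag{14}$$

No choice of poling, material or field brings it to an efficiency of 1/9 in all three colors. A shared grating can.

**Result 2.** *Let f = (V_R + V_G + 2V_B)/(2E₀L) < 1. Three electrodes give independent, crosstalk-free control at the level*

$$a=\frac{2W_3}{3(1+W_3)}(1-f)=0.4077\,(1-f).\tag{15}$$

*This exceeds 1/3 whenever f < 0.18.*

The structure consists of the following seven parts, in order. Electrodes cover only the unpoled parts.

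| Part | Length |
|---|---|
| Red grating, 50% duty cycle | aL/2 |
| Unpoled shifter 1 | V_R/(2E₀) |
| Common RGB grating | 3aL/(2W₃) |
| Unpoled shifter 2 | V_B/(2E₀) |
| Blue grating, 50% duty cycle | aL/2 |
| Unpoled shifter 3 | (V_B + V_G)/(2E₀) |
| Green grating, 50% duty cycle | aL/2 |

By Eq. (15), these lengths add up to L. Each color receives amplitude a/2 from the common grating and a/2 from its own grating. We translate the latter so that the two contributions differ in phase by π/2 at zero field.

All gratings have m = 0, so Φ is constant on each of them. Let Φ_j be its value on the grating of color j minus its value on the common grating. Equation (2) gives

$$|A_j|=a\cos\left(\frac{\gamma_j\Phi_j}{2}+\frac\pi4\right),\qquad|\Phi_j|\le V_j/2 .\tag{16}$$

The three shifters must supply the field–length products −Φ_R, Φ_B and Φ_G − Φ_B. Their lengths allow this with |E| ≤ E₀ for every triple in the stated range. Each modulus therefore runs from a to zero regardless of the other two. ∎

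**The limit of sharing.** Switching all colors on and using Eq. (4) gives Na ≤ W_N. If finely segmented electrodes are allowed, requiring independent control does not lower this limit at high field.

**Result 3.** *For all fields, a_N ≤ W_N/N. If the γ_j are linearly independent over the rationals, then a_N → W_N/N as E₀L → ∞. For RGB, the limiting efficiency is (W₃/3)² = 0.2755.*

We first prove a construction that will be used twice. Suppose that, for some Φ₀ and ρ,

$$\max_{|\Phi|\le\Phi_0}\mathrm{Re}\sum_j\bar c_je^{i\gamma_j\Phi}\ge\rho\sum_j|c_j|\quad\text{for all complex }c_j .\tag{17}$$

We claim that, for 0 < μ, ε < 1,

$$E_0L\ge\frac{2\Phi_0}{\mu\varepsilon}\quad\Longrightarrow\quad a_N\ge(1-\mu)\frac{W_N}{N}\big[(1-\varepsilon)\rho-\varepsilon\big].\tag{18}$$

By the separation theorem for convex sets, Eq. (17) implies that every vector with components of modulus at most ρ has the form (∫e^{iγ_jΦ}dν)_j. Here ν is a probability measure on [−Φ₀,Φ₀].

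Interleave the common grating with a fraction μ of unpoled material, so that m = μ and g_j = (1−μ)W_N/N. Mix ν, with weight 1 − ε, and the uniform measure on [−Φ₀,Φ₀], with weight ε. The quantile function of this mixture has slope at most 2Φ₀/ε ≤ μE₀L. Up to an additive constant, it is therefore the function Φ(x) of an admissible field. Apart from an overall phase, this field produces

$$A_j=g_j\Big[(1-\varepsilon)\int e^{i\gamma_j\Phi}d\nu+\varepsilon\,\frac{\sin\gamma_j\Phi_0}{\gamma_j\Phi_0}\Big].$$

The last term does not depend on ν and has modulus at most ε. The brackets can thus take any prescribed values of modulus at most (1−ε)ρ − ε, which proves Eq. (18).

For rationally independent γ_j, Kronecker's theorem makes the curve (e^{iγ_jΦ})_j dense in the torus. Equation (17) then holds for any ρ < 1 once Φ₀ is large enough. Letting μ, ε → 0 and ρ → 1 proves Result 3. ∎

For many colors, this limit is approached very slowly.

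**Result 4.** *Let γ_j ≤ γ for all j, put δ = 2γE₀L, and define*

$$S=\frac1N\min\left\{\frac\delta N,\ \sqrt{\log(2+\delta/N)},\ \sqrt N\right\}.\tag{19}$$

*There are absolute constants C, c > 0 such that a_N ≤ CS always. If the γ_j are independent and uniform in [γ/2, γ], then for each N and δ we have a_N ≥ cS with probability at least 0.99.*

Separate sections give an efficiency of at most 1/N². The gain from sharing therefore grows only logarithmically with the field, until it saturates at order N. The proof adapts entropy and Riesz-product arguments from the theory of Sidon sets.

*Upper bound.* The third entry in Eq. (19) follows from Result 3. For N < 20, the other two follow from a_N ≤ min(1, 0.14δ), by Eq. (13).

Let N ≥ 20, and consider a crystal controlled at level a. The Gilbert–Varshamov bound provides at least e^{N/8} on/off patterns, any two of which differ in at least N/4 colors. Choose a field for each pattern. The resulting amplitude vectors are at least a√N/2 apart.

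Each function ψ = γΦ starts at zero and has slope at most δ/2. Put M = ⌊N/20⌋ and τ = δ/(2M) ≤ 20δ/N. The integers ⌊ψ(k/M)/τ⌋, for k = 0,…,M, change by 0 or ±1 at each step. They therefore form at most 3^M ≤ e^{N/16} distinct sequences. Hence at least e^{N/16} of the chosen fields share a sequence, and their functions ψ lie within 2τ of one of them, ψ₀.

Sudakov's inequality [10] states that n points at mutual distance at least D have Gaussian width at least a constant times D√(log n). Let the ξ_j have independent standard normal real and imaginary parts, and set

$$Z_x(t)=\sum_j\bar\xi_j\,g_j(x)\exp\big[i(\gamma_j/\gamma)(\psi_0(x)+t)\big].$$

Applying Sudakov's inequality to the selected amplitude vectors and using Eq. (2), we obtain

$$c'aN\le\int_0^1\mathbb E\sup_{|t|\le2\tau}|Z_x(t)-Z_x(0)|\,dx .\tag{20}$$

By Eq. (4), both Z_x(t) and its t-derivative are circular complex Gaussians with mean square at most 2. Integrating the derivative bounds the right-hand side by 4√2 τ. This gives the first entry in Eq. (19).

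For the second entry, put Y = exp(|Z_x|²/16). The Cauchy–Schwarz inequality bounds 𝔼|dY/dt| by an absolute constant. Thus 𝔼 sup Y ≤ C′(1+τ), and Jensen's inequality gives 𝔼 sup|Z_x| ≤ 4√(log[C′(1+τ)]). Substitution in Eq. (20) completes the upper bound.

*Lower bound.* If δ/N < 10⁷, equal separate sections give a_N ≥ F(δ/(2N))/N. The phase-shifter design shows that F(y) is at least a constant times min(y,1), so this is of order S.

Otherwise, put

$$k=\min\{N,\lfloor\log_{10}(\delta/N)\rfloor-6\},\qquad d=\frac{\gamma}{400\,k\,5^k},$$

and divide the colors into ⌈N/k⌉ groups of size at most k. Call a group good if |Σn_jγ_j| ≥ d for every nonzero integer vector on that group with |n_j| ≤ 2.

Each such condition fails with probability at most 4d/γ, so a group is bad with probability at most 1/(100k). By Markov's inequality, with probability at least 0.99 at most N/k colors lie in bad groups. Split those groups into single colors, which are good. There are now at most 3N/k groups, and each receives a section of fractional length k/(3N).

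For a good group, take Φ₀ = 2^{k+3}/d and form the Riesz product

$$P(\Phi)=\prod_j[1+\cos(\gamma_j\Phi-\arg c_j)]\ge0 .$$

Its Fourier coefficients have total modulus at most 2^k. Every nonconstant exponential in P, or in P cos(γ_jΦ − arg c_j), has a mean of modulus at most 1/(Φ₀d) on [−Φ₀,Φ₀]. The mean of P is therefore at most 9/8. The mean of P Re Σc̄_je^{iγ_jΦ} is at least (1/2 − 1/8)Σ|c_j|. Hence Eq. (17) holds with ρ = 1/3.

Apply Eq. (18) to each section with μ = 1/2 and ε = 1/8. Its field condition is satisfied because δ/N ≥ 10^{k+6}. Using the lower bound on W_N from Section 1,

$$a_N\ge\frac{k}{3N}\cdot\frac1{12\sqrt{2k}}\ge\frac{\sqrt k}{51N},$$

which is of order S. ∎

**Application to LN.** Let n be the smallest of the three indices in a process. Energy conservation, 1/λ₃ = 1/λ₁ + 1/λ₂, turns Eq. (1) into

$$\gamma=\pi r_{33}\sum_{i=1,2}\frac{n_3^3-n_i^3}{\lambda_i}\ge\frac32n^2r_{33}\Delta k,\qquad\text{so}\qquad V\le\frac{2l_c}{3n^2r_{33}} .\tag{21}$$

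We use the data of Ref. [1]: r₃₃ = 30.8 pm/V, and l_c = 6.93, 3.64 and 1.60 μm at 686, 542 and 441 nm. With n ≥ 2.14, Eq. (21) gives V_R ≤ 32.8 kV, V_G ≤ 17.3 kV and V_B ≤ 7.6 kV. This estimate neglects the dispersion of r₃₃. It appears conservative, since the measurement of Ref. [2] corresponds to 10.5 kV at 532 nm.

For L = 50 mm, Eq. (15) gives the following efficiencies, rounded down.

| E₀ (kV/mm) | f | Efficiency per color |
|---|---|---|
| 1 | 0.653 | 0.020 |
| 2 | 0.327 | 0.075 |
| 5 | 0.131 | 0.125 |
| 10 | 0.065 | 0.145 |

These values should be compared with 0.056 for the 25% design of Ref. [1], and with the ceiling of 0.111 for any three-section device. All the fields are below half the coercive field.

The fields of Ref. [1] were obtained by prescribing a 0.2 nm shift of the QPM peak, without reference to the crystal length. Most of the reduction in field found here comes from using a long crystal and narrow-band pumps, as the single-color experiments [2,3] already suggest. Exceeding 1/9 is due to the shared grating alone.

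Several limitations remain:

- A residual mismatch q changes |A_j| by at most |q|L/4, since |g_j| ≤ 1 and ∫|x − 1/2|dx = 1/4. Deep extinction in a long crystal calls for single-frequency pumps and a stable temperature. Our results do not cover the 0.2–0.8 nm laser lines discussed in Ref. [1].
- Fields of several kV/mm require insulated electrodes.
- We have imposed no minimum domain width, and we have omitted cascaded processes, pump depletion and cavity dynamics.
- The bounds do not apply to external modulators, to electrodes patterned on the scale of the domains, or to devices in which the nonlinearity itself is programmed [11].
- The exact value of a₃ at finite field remains open. It lies between the better of Eqs. (14) and (15) and W₃/3. The constants in Result 4 are not optimized.

## 3. Conclusions

We have determined the exact compromise between conversion efficiency and electrooptic extinction field for one QPM process. It is attained by a graded duty cycle under a single electrode, and it fixes the optimum of every RGB device with one section per color. A common grating with three single-color gratings and three phase shifters exceeds that optimum without crosstalk. In the model it does so in LN well below the coercive field, and its efficiency approaches three times that of the 25% design of Ref. [1]. The absolute limit for RGB is 0.2755 per color, which is sharp at high field for generic dispersion. For many colors, the optimal gain from sharing is logarithmic in the available field–length product until it saturates.
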